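\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Prym formula for $2^\infty$-Selmer rank parities}
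\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Docking gave a local formula for the parity of the $2^\infty$-Selmer rank of $\Jac C\times\mathrm{Prym}(D/C)$, where $D\to C$ is an unramified double cover of a curve of genus $2$ or $3$. His proof quotes the isogeny invariance of the Birch--Swinnerton-Dyer quotient for Selmer groups and the Poonen--Stoll theorem on deficient places. We give a short proof from standard duality theorems that assumes neither result. The main simplification is a direct computation, from one explicit divisor, of the Cassels--Tate self-pairing of $\Pic^{g-1}$ of a curve of genus $g$. It equals $\sum_v(g-1)/I_v$, where $I_v$ is the local index.
\end{abstract}

\maketitle

\section{The theorem, and what is new}

Curves are smooth, projective and geometrically connected, of genus at least $1$. For an abelian variety $A$ over a number field $K$, write
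\[
\Sha(A)[2^\infty]=\Delta_A\oplus T_A,\qquad \Delta_A\cong(\Q_2/\Z_2)^{e_A},\quad T_A\text{ finite}.
\]
The $2^\infty$-Selmer rank is $\rk_2A=\rk A(K)+e_A$. For an isogeny $f$, we write $f_K$ and $f_v$ for the induced maps on $K$-points and $K_v$-points.

The \emph{index} of a curve is the least positive degree of a rational divisor on it. Let $X/K$ have genus $g$, and let $I_v$ be its index over $K_v$. Then $I_v=1$ for almost all $v$. The place $v$ is \emph{deficient} if $X$ has no $K_v$-rational divisor of degree $g-1$, that is, if $I_v\nmid g-1$. Put $\mu_v(X)=-1$ in that case and $\mu_v(X)=1$ otherwise. A canonical divisor shows that $I_v\mid 2g-2$, so in $\Q/\Z$ we have
\begin{equation}\label{eq:def}
\frac{g-1}{I_v}=\begin{cases}1/2&\text{if $v$ is deficient},\\ 0&\text{otherwise}.\end{cases}
\end{equation}

Let $\pi\colon D\to C$ be an unramified double cover of curves over $K$, with $C$ of genus $2$ or $3$. Let $P=(\ker\pi_*)^0\subset\Jac D$ be the Prym variety, and let
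\[
\phi\colon\Jac C\times P\longrightarrow\Jac D,\qquad(x,y)\longmapsto\pi^*x+y
\]
be the Prym isogeny. Its source and target are principally polarised, and when they are identified with their duals we have $\phi^\vee\phi=2$ and $\phi\phi^\vee=2$ \cite{Mum}. The variety $P$ is a Jacobian, a product of two elliptic curves, or the Weil restriction of an elliptic curve over a quadratic extension (see \cite{Bru}). In each case write
\begin{equation}\label{eq:P}
P\cong\prod_i\Res_{L_i/K}\Jac F_i,\qquad\text{and put}\qquad
\delta_v=\prod_i\prod_{v'\mid v}\mu_{v'}(F_i),
\end{equation}
where $v'$ runs over places of $L_i$. This is Docking's term $\delta_{v,P}$.

\begin{theorem}[{Docking \cite[Theorem 3.4]{Doc}}]\label{main}
With this notation,
\[
(-1)^{\rk_2\Jac C+\rk_2P}=\prod_v\delta_v\,\frac{\mu_v(C)}{\mu_v(D)}\,
(-1)^{\dim_{\F_2}\coker\phi_v-\dim_{\F_2}\ker\phi_v},
\]
where $v$ runs over all places of $K$.
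\end{theorem}

Nothing is assumed about local points, reduction types or the finiteness of $\Sha$.

\subsection*{Previous proofs}
Docking follows Dokchitser and Maistret \cite[Theorem 3.2]{DM}. The deduction is brief because the work is done by two quoted theorems. The first is the Selmer group form of the isogeny invariance of the Birch--Swinnerton-Dyer quotient, due to T.~and V.~Dokchitser \cite[Theorem 4.3]{DD}. The second is the determination of $|T_{\Jac X}|$ modulo squares by Poonen and Stoll \cite[Theorem 8, Corollary 12]{PS}. Konstantinou \cite{Kon} later recovered a Prym formula from the Brauer relations and regulator constants of \cite{DGKM}, a theory built on the same two inputs. I know of no simpler route than Docking's.

The hardest step on that route is the evaluation of the Cassels--Tate pairing $\langle c,c\rangle$ for $c=[\Pic^{g-1}_X]$. Poonen and Stoll first show that $c$ is locally trivial, by a duality argument \cite[\S4]{PS}. To compute $\langle c,c\rangle$ they leave the classical definition of the pairing for a second, ``Albanese--Picard'' definition, constructed from Lang reciprocity and partially defined cup products \cite[\S3.2]{PS}. They derive a general formula with it, and then interpret the local terms through Lichtenbaum's results on period and index \cite[\S\S7--8]{PS}.

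\subsection*{What is new}
We replace that whole step by two short arguments.
\begin{enumerate}
\item Over a local field, $\Pic^{g-1}_X$ has a point whose Brauer obstruction is exactly $1/I$, where $I$ is the index (Lemma~\ref{local}). This single point shows that $c$ is locally trivial and also supplies the local term. The period of $X$ never appears.
\item One divisor on $X\times\Pic^{g-1}_X$ gives the cocycle required by the classical definition of the pairing. Evaluating it at the points from (1) gives $\langle c,c\rangle=\sum_v(g-1)/I_v$ (Proposition~\ref{sha}, Step 1). The computation uses no cup products and no second definition of the pairing.
\end{enumerate}
The other steps are short and are proved in full, but their ideas are not new. Multiplying $\phi$ by a large integer, as in Proposition~\ref{count}, is a device from \cite{DD}. We use it directly modulo squares, so periods, Tamagawa numbers and the Birch--Swinnerton-Dyer quotient are not needed. The statement of Proposition~\ref{sha}, its Steps 2 and 3, and the use of local obstruction classes are due to Poonen and Stoll.

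As a by-product, the factor $\mu_v(D)$ in Theorem~\ref{main} turns out to be always $1$ (Remark~\ref{rem}).

\section{Standard inputs}

We use three standard arithmetic theorems, all of which also underlie the previous proof. A bar denotes base change to an algebraic closure, $G_k$ is the absolute Galois group of $k$, and $d$ is the coboundary on continuous Galois cochains. For a homomorphism $f$ of abelian groups with finite kernel and cokernel, put $z(f)=|\coker f|/|\ker f|$. This is multiplicative under composition.

\subsection*{(A) The Greenberg--Wiles formula}
For an isogeny $f\colon A\to B$ over $K$, put $s(f)=|\Sel_f(A)|/|A(K)[f]|$. Then $z(f_v)=1$ for almost all $v$, and
\[
s(f)/s(f^\vee)=\prod_vz(f_v).
\]
This is \cite[Theorem 8.7.9]{NSW} for the finite module $A[f]$ with the Kummer local conditions. By Tate's local duality, the dual conditions are the Kummer conditions for $f^\vee$. See also \cite[Proposition 2.1]{BKLS}.

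\subsection*{(B) The Cassels--Tate pairing}
There is a bilinear pairing $\Sha(A)\times\Sha(A^\vee)\to\Q/\Z$ whose kernels are the maximal divisible subgroups \cite{Tate}, \cite[I.6]{ADT}. Its value on $(a,b)$ has the following classical description. Let $Y$ be a torsor representing $a$, so that $\Pic^0(\bar Y)=A^\vee(\bar K)$. Choose
\begin{itemize}
\item a cochain $E=(E_\sigma)$ of divisors on $\bar Y$ whose classes form a cocycle in $\Pic^0(\bar Y)$ representing $b$;
\item a $2$-cocycle $u$ with values in $\bar K(Y)^\times$ such that $\dv u=dE$;
\item points $y_v\in Y(K_v)$ avoiding the zeros and poles of the functions $u_{\sigma,\tau}$.
\end{itemize}
For any such choices, the value is $\sum_v\inv_v u(y_v)$. See \cite[Remark I.6.11]{ADT} or \cite[\S3.1]{PS}. We take this description as known; it is compared with the cohomological definitions in \cite[Appendix]{PS} and \cite{HS}.

\subsection*{(C) Roquette's theorem}
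Let $X$ be a curve of index $I$ over a local field $k$ of characteristic $0$. Then $\ker(\Br k\to\Br k(X))$ has order $I$. For $p$-adic $k$ this is due to Roquette \cite{Roq} (see also \cite{Li}), for $\mathbb R$ it is due to Witt \cite{Witt}, and for $\mathbb C$ it is trivial.

We use it in the following form. Given a Galois-invariant divisor class $w$ on $\bar X$, choose a divisor $Z$ in $w$ and functions $h_\sigma$ with
\begin{equation}\label{eq:ob}
\dv h_\sigma=\sigma Z-Z.
\end{equation}
Then $dh$ is a $2$-cocycle with values in $\bar k^\times$, and its class $\ob(w)\in\Br k$ depends only on $w$. This defines the middle homomorphism of the usual exact sequence
\[
\Pic X\longrightarrow(\Pic\bar X)^{G_k}\xrightarrow{\ \ob\ }\Br k\longrightarrow\Br k(X).
\]
Regard $\Br k$ as a subgroup of $\Q/\Z$ by the invariant map. Then (C) says that \emph{the image of $\ob$ is $\frac1I\Z/\Z$}.

\subsection*{The theta divisor}
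For a curve $X$ of genus $g$, put $J=\Jac X$ and $W=\Pic^{g-1}_X$. Thus $W$ is a $J$-torsor whose rational points are the Galois-invariant classes of degree $g-1$. The effective classes form a divisor $\Theta\subset W$ defined over the ground field. Write $\Theta_p=\Theta+p$ for $p\in J$. We use two classical facts \cite[\S6]{JV}:
\begin{itemize}
\item the map $\lambda\colon J\to J^\vee$, $p\mapsto[\Theta_p-\Theta]$, is an isomorphism;
\item (Riemann) for a class $\ell$ of degree $g$, the pullback of the class of $\Theta$ under $\bar X\to\bar W$, $x\mapsto\ell-x$, is $\ell$.
\end{itemize}

\section{The proof}

For positive rationals, write $x\sim y$ if $x/y$ is a square.

\begin{proposition}\label{count}
Let $\phi\colon A\to B$ be an isogeny of principally polarised abelian varieties over $K$ with $\phi^\vee\phi=2$ and $\phi\phi^\vee=2$. Then
\[
2^{\rk_2A}\,|T_A|\,|T_B|\sim\prod_vz(\phi_v).
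\]
\end{proposition}

\begin{proof}
Choose $N=4^n$ killing $T_A$ and $T_B$. Put $f=N\phi$ and $M=2N^2$, so that $f^\vee f=M$ and $ff^\vee=M$. Since $f$ kills $T_A$, we have $\Sha(A)[f]=\Delta_A[f]\oplus T_A$. The exact sequence $0\to\coker f_K\to\Sel_f(A)\to\Sha(A)[f]\to0$ and its analogue for $f^\vee$ therefore give
\[
s(f)=z(f_K)\,|\Delta_A[f]|\,|T_A|,\qquad
s(f^\vee)=z(f^\vee_K)\,|\Delta_B[f^\vee]|\,|T_B|.
\]
The composite $f^\vee_Kf_K$ is multiplication by $M$ on the finitely generated group $A(K)$, so $z(f_K)z(f^\vee_K)=M^{\rk A(K)}$. The map $f\colon\Delta_A\to\Delta_B$ is onto because $ff^\vee=M$, so $|\Delta_A[f]|\,|\Delta_B[f^\vee]|=|\Delta_A[M]|=M^{e_A}$. Hence, by (A),
\[
M^{\rk_2A}\,|T_A|\,|T_B|=s(f)s(f^\vee)\sim s(f)/s(f^\vee)=\prod_vz(f_v).
\]
Finally $M\sim2$ and $z(f_v)=z([2^n]_v)^2z(\phi_v)\sim z(\phi_v)$.
\end{proof}

Part (i) of the next lemma is a classical consequence of Riemann--Roch. That $W(k)\ne\emptyset$ was first proved by Lichtenbaum \cite{Li}.

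\begin{lemma}\label{local}
Let $X$ be a curve of genus $g$ and index $I$ over a local field $k$ of characteristic $0$.
\begin{enumerate}
\item[(i)] Every $w\in(\Pic\bar X)^{G_k}$ satisfies $(\deg w+1-g)\ob(w)=0$.
\item[(ii)] The points $w\in W(k)$ with $\ob(w)=1/I$ are Zariski dense in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Adding a rational divisor changes neither $\ob(w)$ nor $\deg w$ modulo $I$, and $I$ kills $\ob(w)$. So we may assume $\deg w>2g-2$. Take $Z$ and $h_\sigma$ as in \eqref{eq:ob}. The Riemann--Roch space of $Z$ has dimension $n=\deg w+1-g$. It is preserved by the semilinear bijections $\rho_\sigma(\xi)=h_\sigma\cdot\sigma\xi$, which satisfy $\rho_\sigma\rho_\tau=(dh)_{\sigma,\tau}\,\rho_{\sigma\tau}$. Taking determinants in a fixed basis gives $(dh)^n=d(\det\rho)$. Thus $n\ob(w)=0$.

(ii) By (C) there is an invariant class $w$, of some degree, with $\ob(w)=1/I$. By (i), $\deg w\equiv g-1\pmod I$. After adding a rational divisor we may therefore assume $w\in W(k)$. All points of $w+I\cdot J(k)$ have the same obstruction. They are Zariski dense, because $J(k)$ is Zariski dense in $J$ by the implicit function theorem and multiplication by $I$ is surjective on $J$.
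\end{proof}

\begin{proposition}\label{sha}
Let $X$ be a curve over a number field $K$, with Jacobian $J$ and with $\nu$ deficient places. Then $|T_J|\sim2^\nu$.
\end{proposition}

\begin{proof}
Let $c\in H^1(K,J)$ be the class of $W$. It lies in $\Sha(J)$ by Lemma~\ref{local}(ii), and $2c=0$ because the canonical class is a rational point of $\Pic^{2g-2}_X$. For $a,b\in\Sha(J)$, write $\langle a,b\rangle$ for the pairing (B) of $a$ with $\lambda b$.

\medskip\noindent
\emph{Step 1: $\langle c,c\rangle=\nu/2$.}
Fix $o\in X(\bar K)$. Define $m\colon\bar X\times\bar W\to\bar W$ by $m(x,w)=w+o-x$, and put
\[
\mathcal Z=m^*\Theta-\{o\}\times\bar W,\qquad E_\sigma=\Theta_{\sigma o-o}-\Theta.
\]
The class of $\mathcal Z$ restricts to $w$ on $\bar X\times\{w\}$, by Riemann's theorem, and to $[\Theta_{x-o}]$ on $\{x\}\times\bar W$. The conjugate $\sigma\mathcal Z$ is the same divisor with $\sigma o$ in place of $o$. So the class of $\sigma\mathcal Z-\mathcal Z+\bar X\times E_\sigma$ is trivial on every $\bar X\times\{w\}$ and on $\{\sigma o\}\times\bar W$. By the seesaw principle there are functions $h_\sigma$ on $\bar X\times\bar W$, which we choose to depend only on $\sigma o$, with
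\begin{equation}\label{eq:family}
\dv h_\sigma=\sigma\mathcal Z-\mathcal Z+\bar X\times E_\sigma.
\end{equation}
Put $u=dh$. Its divisor is $\bar X\times dE$, so the functions $u_{\sigma,\tau}$ have no zeros or poles on the generic fibre of the projection to $\bar W$. Hence $u$ is a $2$-cocycle with values in $\bar K(W)^\times$, and $\dv u=dE$ on $\bar W$.

Using the base point $(g-1)o$ of $\bar W$, we see that $\sigma\mapsto(g-1)(\sigma o-o)$ represents $c$. So $(g-1)E$ represents $\lambda c$, and we may compute $\langle c,c\rangle$ in (B) with the cocycle $u^{g-1}$.

By Lemma~\ref{local}(ii), choose $w_v\in W(K_v)$ with $\ob(w_v)=1/I_v$, outside the finitely many divisors $\Theta_{\sigma o-\tau o}$ (which include $\Theta$). The fibre $\bar X\times\{w_v\}$ misses all conjugates of the divisors $\bar X\times E_\sigma$. It is not contained in the support of any $\sigma\mathcal Z$, since $\sigma m$ maps $(\sigma o,w_v)$ to $w_v\notin\Theta$. We may therefore restrict \eqref{eq:family} to this fibre. For $\sigma\in G_{K_v}$ we obtain
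\[
\dv h_\sigma(\,\cdot\,,w_v)=\sigma Z_v-Z_v,
\]
where $Z_v$, the restriction of $\mathcal Z$, is a divisor in the class $w_v$. This is \eqref{eq:ob}, so $u(w_v)$ represents $\ob(w_v)$. By (B) and \eqref{eq:def},
\[
\langle c,c\rangle=\sum_v(g-1)\ob(w_v)=\sum_v\frac{g-1}{I_v}=\frac\nu2\quad\text{in }\Q/\Z.
\]

\medskip\noindent
\emph{Step 2: $\langle a,a\rangle=\langle a,c\rangle$ for all $a\in\Sha(J)$.}
Let $Y$ be a torsor representing $a$. Choose $y\in Y(\bar K)$ and $w\in W(\bar K)$, and transport $\Theta$ to the divisor $\Theta'=y+(\Theta-w)$ on $\bar Y$. Then $\sigma\Theta'$ is the translate of $\Theta'$ by $(\sigma y-y)-(\sigma w-w)$. So $E'_\sigma=\sigma\Theta'-\Theta'$ represents $\lambda(a-c)$. Since $dE'=0$, we may use the constant cocycle $1$ in (B), and $\langle a,a-c\rangle=0$.

\medskip\noindent
\emph{Step 3: the order of $T_J$.}
By (B), the pairing is perfect on $T=\Sha(J)[2^\infty]/\Delta_J\cong T_J$. By Step 2, the map $a\mapsto\langle a,a\rangle$ is additive, so the pairing is antisymmetric. Let $\Gamma\subset T$ be generated by the image of $c$, and let $H=\Gamma^\perp$. By Step 2 again, the pairing is alternating on $H$. Its kernel there is $H\cap H^\perp=H\cap\Gamma$. A finite abelian group with a perfect alternating pairing has square order, so $|H|\sim|H\cap\Gamma|$. Thus
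\[
|T|=|H|\,|\Gamma|\sim[\Gamma:H\cap\Gamma].
\]
This index is the order of $\langle c,c\rangle$. By Step 1, it is $1$ for even $\nu$ and $2$ for odd $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For an abelian variety $A$ over a number field, put $\varepsilon(A)=(-1)^{\ord_2|T_A|}$. This sign is multiplicative in products. It is unchanged by Weil restriction, which preserves $\Sha$ by Shapiro's lemma. Proposition~\ref{sha}, applied to $C$, $D$ and the curves $F_i/L_i$, therefore gives
\[
\varepsilon(\Jac C\times P)=\prod_v\mu_v(C)\,\delta_v,\qquad
\varepsilon(\Jac D)=\prod_v\mu_v(D).
\]
Apply Proposition~\ref{count} to the Prym isogeny and take $2$-adic valuations modulo $2$:
\[
(-1)^{\rk_2\Jac C+\rk_2P}
=\frac{\varepsilon(\Jac C\times P)}{\varepsilon(\Jac D)}\prod_v(-1)^{\ord_2z(\phi_v)}.
\]
The kernel and cokernel of $\phi_v$ are killed by $2$, so $\ord_2z(\phi_v)=\dim_{\F_2}\coker\phi_v-\dim_{\F_2}\ker\phi_v$. This proves the theorem.
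\end{proof}

The genus of $C$ was used only to have a decomposition \eqref{eq:P}. The same proof applies in any genus in which such a decomposition is given.

\begin{remark}\label{rem}
The curve $D$ is never deficient, so $\mu_v(D)$ may be deleted from Theorem~\ref{main}. To see this, work over $k=K_v$ and note that $g_D-1=2g_C-2$. By Lemma~\ref{local}(i), the map $(g_D-1)\ob$ vanishes on $(\Jac D)(k)$. It is therefore constant on $\Pic_D^{g_D-1}(k)$, with value $(g_D-1)/I_D$ by Lemma~\ref{local}(ii). Now take $w\in\Pic_C^{g_C-1}(k)$. The class $\pi^*w$ has degree $g_D-1$, and pulling back \eqref{eq:ob} shows that $\ob(\pi^*w)=\ob(w)$. This is killed by $I_C$, which divides $2g_C-2=g_D-1$. So the constant is $0$, and $I_D\mid g_D-1$.
\end{remark}

\end{document}
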